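\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Inscribed Tverberg-Type Partitions for Arbitrary Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By Tverberg's theorem, $t(r,d)=(r-1)(d+1)+1$ points in $\R^d$ can always be split into $r$ parts whose convex hulls share a point. Simon and Timofeyev showed that, for $t(r,d)-d$ generic points, one can instead pick a point in each hull so as to obtain the vertices of some free orbit polytope of a given representation. They conjectured that this many points suffice to obtain a similar copy of any given vertex-transitive polytope. We prove that no symmetry is needed and that the number is exact: for \emph{every} $d$-polytope $P$ with $r$ vertices, $t(r,d)-d$ is the least $N$ such that $N$ generic points in $\R^d$ have a partition whose convex hulls contain the respective vertices of a polytope similar to $P$. For $d\geq 3$ this is larger than the value suggested by counting parameters. The main tool is a colorful Carath\'eodory theorem in which the origin is replaced by the cone over $SO(d)$.
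\end{abstract}

\section{Introduction and Statement of Main Results}
\label{sec:1}

A \textit{Tverberg $r$-partition} of a finite subset of $\R^d$ is a partition into $r$ parts whose convex hulls have a point in common. Tverberg~\cite{T66} proved that one exists as soon as the set has $t(r,d)=(r-1)(d+1)+1$ elements; see~\cite{BSo18} for a survey of the theory that has grown from this result.

Smaller sets almost never have such a partition, and Leiner and Simon~\cite{LS21} proposed replacing the common point with an inscribed shape. Let $P$ be a $d$-dimensional convex polytope in $\R^d$ with $r$ vertices. A \textit{$P$-partition} of a finite set $X\subset\R^d$ is a partition $X=X_1\sqcup\cdots\sqcup X_r$ for which some points $q_1\in\Conv(X_1),\ldots,q_r\in\Conv(X_r)$ are the vertices of a polytope similar to $P$. A property holds for \textit{generic} sets of $N$ points if it holds on an open dense subset of $(\R^d)^N$ of full measure. The following is Question 1 of Simon and Timofeyev~\cite{ST21}, and is the full-dimensional case of Question 1 of~\cite{LS21}.

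\begin{question}
\label{quest}
Determine the least integer $N=N_P$ such that generic sets of $N$ points in $\R^d$ have a $P$-partition.
\end{question}

Leiner and Simon proved that $N_P=3r-4$ when $P$ is a regular $r$-gon, and they obtained partitions for products of regular polygons. The main result of~\cite{ST21} extends this to group orbits.

\begin{theorem}[{\cite[Theorem 1.2]{ST21}}]
\label{thm:ST}
Let $G$ be a group of order $r\geq3$ acting faithfully and orthogonally on $\R^d$, with some orbit affinely spanning $\R^d$. Then generic sets of $t(r,d)-d$ points have a partition $(X_g)_{g\in G}$ such that $a+g\cdot u\in\Conv(X_g)$ for all $g\in G$, for some $a\in\R^d$ and some $u$ whose orbit is free and affinely spans $\R^d$.
\end{theorem}

The count is optimal for the fixed action. However, the vector $u$, and with it the shape of the polytope, depends on the point set. Theorem~\ref{thm:ST} therefore bounds $N_P$ for a specified $P$ only when all of these orbits are similar, as they are for three of the regular $4$-polytopes. Simon and Timofeyev conjectured that $N_P\leq t(r,d)-d$ for all vertex-transitive $P$~\cite[Conjecture 1]{ST21}, and in several cases they predicted strictly smaller values. To our knowledge, $N_P$ has not been determined for any polytope of dimension at least three.

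\subsection{Prescribed shapes}

Our main theorem answers Question~\ref{quest} completely.

\begin{theorem}
\label{thm:main}
Let $d\geq2$ and let $P$ be any $d$-polytope with $r$ vertices. Then
$$N_P=t(r,d)-d=(r-2)(d+1)+2.$$
More precisely:\\
(a) Every set of $t(r,d)-d$ points in $\R^d$ without a Tverberg $r$-partition has a $P$-partition, and the similarity can be chosen to preserve orientation.\\
(b) If $N<t(r,d)-d$, then the $N$-tuples without a $P$-partition contain a non-empty open subset of $(\R^d)^N$.
\end{theorem}

Part (a) proves the conjecture of~\cite{ST21} and removes its hypothesis of transitivity. In the setting of Theorem~\ref{thm:ST}, it says that $u$ can be chosen in advance, with any stabilizer, if the resulting orbit polytope is allowed to rotate. Part (b) shows that the $\binom d2$ rotational degrees of freedom save only $d-1$ points, compared with the $t(r,d)-1$ points that a parameter count predicts for homothetic copies.

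The proof of (a) rests on the following version of B\'ar\'any's colorful Carath\'eodory theorem~\cite{B82}. We write $M_d$ for the space of real $d\times d$ matrices.

\begin{theorem}
\label{thm:colorful}
Let $d\geq2$, let $E$ be a real vector space of dimension $D$ containing $M_d$ as a subspace, and let $N=D-d+1$. Suppose that $F_1,\ldots,F_N\subset E$ are finite sets with $0\in\Conv(F_j)$ for all $j$. Then there are $w_1\in F_1,\ldots,w_N\in F_N$, a scalar $\lambda\geq0$, and $A\in SO(d)$ such that
$$\lambda A\in\Conv(w_1,\ldots,w_N).$$
\end{theorem}

B\'ar\'any's theorem states that, given $n+1$ finite sets in $\R^n$ whose convex hulls each contain the origin, one can choose a point from each set so that the convex hull of the chosen points contains the origin. Applied to a quotient of $E$, it gives the conclusion of Theorem~\ref{thm:colorful} with any $d$-dimensional \textit{linear} subspace in place of the matrices $\lambda A$. This is the mechanism behind the results of~\cite{LS21,ST21} discussed above. By the Hurwitz--Radon theorem, the multiples of orthogonal matrices contain such a subspace only if $d\in\{1,2,4,8\}$, and for odd $d$ they contain no plane. Our argument uses the curvature of $SO(d)$ when $d\neq3,5$, and its topology when $d=3,5$.

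\subsection{Summary of Examples}

Theorem~\ref{thm:main} gives $N_P=3r-4$ for all convex $r$-gons, $N_P=4r-6$ for all $3$-polytopes with $r$ vertices, and $N_P=d^2+1$ for all $d$-simplices. For the regular polytopes of dimensions three and four it gives the following.

\begin{corollary}
\label{cor:regular}
(a) For the regular tetrahedron, octahedron, cube, icosahedron, and dodecahedron, $N_P$ equals $10$, $18$, $26$, $42$, and $74$, respectively.\\
(b) For the regular $5$-cell, $16$-cell, $4$-cube, $24$-cell, $600$-cell, and $120$-cell, $N_P$ equals $17$, $32$, $72$, $112$, $592$, and $2992$, respectively.
\end{corollary}

The upper bounds $32$, $112$, and $592$ are~\cite[Theorem 1.3]{ST21}, where they were conjectured to be too large by $3$. They are in fact exact. We return to this and to other examples in Section~\ref{sec:5}.

\section{Similarity Partitions}
\label{sec:2}

Convex position of the vertices plays no role in the proof. From now on $P=(p_1,\ldots,p_r)$ is any tuple of points that affinely spans $\R^d$, with repetitions allowed, translated so that $\sum_ip_i=0$. Since $P$ spans, the linear map
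\begin{equation}
\label{eqn:inj}
\R^d\times M_d\rightarrow(\R^d)^r,\qquad (a,B)\mapsto(a+Bp_i)_{i=1}^r
\end{equation}
is injective. In particular, the set
$$\Sim(P)=\{(a+\lambda Ap_i)_{i=1}^r\mid a\in\R^d,\ \lambda\geq0,\ A\in O(d)\}$$
is closed. We say that $X=(x_1,\ldots,x_N)\in(\R^d)^N$ \textit{captures} $(q_1,\ldots,q_r)$ if there is a partition $\{1,\ldots,N\}=J_1\sqcup\cdots\sqcup J_r$ with $q_i\in\Conv\{x_j\mid j\in J_i\}$ for all $i$.

\begin{theorem}
\label{thm:config}
Let $d\geq2$. If $N=t(r,d)-d$, then every $X\in(\R^d)^N$ captures $(a+\lambda Ap_i)_{i=1}^r$ for some $a\in\R^d$, $\lambda\geq0$, and $A\in SO(d)$. If $N<t(r,d)-d$, then the $N$-tuples that capture no element of $\Sim(P)$ form a non-empty open set.
\end{theorem}

In Sections 2.1 and 2.2 we deduce the first assertion from Theorem~\ref{thm:colorful}, using Sarkaria's tensor construction~\cite{S92} in the form given by B\'ar\'any and Onn~\cite{BO97}. The second assertion is proved in Section 2.3. Theorem~\ref{thm:colorful} itself is the subject of Section~\ref{sec:3}, and the possibility $\lambda=0$ is dealt with in Section~\ref{sec:4}.

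\subsection{Test space}

Let
$$E=\Big\{(y_1,\ldots,y_r)\in(\R^{d+1})^r\ \Big|\ \sum_iy_i=0\Big\},$$
which has dimension $D=(r-1)(d+1)$. By~\eqref{eqn:inj}, we may regard $M_d$ as a subspace of $E$ by identifying $B$ with $((Bp_1,0),\ldots,(Bp_r,0))$. Note that $t(r,d)-d=D-d+1$.

\subsection{Test map}

Let $N=D-d+1$ and $X=(x_1,\ldots,x_N)$. Define $w_{j,i}\in E$ to have $i$-th block $(1-\frac1r)(x_j,1)$ and all other blocks $-\frac1r(x_j,1)$. Then $\sum_iw_{j,i}=0$, so Theorem~\ref{thm:colorful} applies to the sets $F_j=\{w_{j,1},\ldots,w_{j,r}\}$. It gives indices $i(j)$ and weights $t_j\geq0$ summing to $1$ such that
$$\sum_jt_jw_{j,i(j)}=\lambda A$$
for some $\lambda\geq0$ and $A\in SO(d)$. Put $J_i=\{j\mid i(j)=i\}$ and $a=\sum_jt_jx_j$. After multiplication by $r$, the $i$-th block of this equation reads
$$\sum_{j\in J_i}rt_j\,(x_j,1)=(a+r\lambda Ap_i,\,1).$$
Thus $a+r\lambda Ap_i\in\Conv\{x_j\mid j\in J_i\}$ for each $i$, which is the first assertion of Theorem~\ref{thm:config}.

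\subsection{Optimality}

For $\Gamma\subset(\R^d)^r$, let $Z_N(\Gamma)$ be the set of $X\in(\R^d)^N$ that capture some element of $\Gamma$.

\begin{lemma}
\label{lem:count}
(i) If $\Gamma$ is closed, then so is $Z_N(\Gamma)$.\\
(ii) If $\Gamma$ is the image of a smooth map from an $m$-dimensional manifold and $N<r(d+1)-m$, then $Z_N(\Gamma)$ has measure zero.
\end{lemma}

\begin{proof}
For (i), take a convergent sequence in $Z_N(\Gamma)$. The captured tuples are bounded, so along a subsequence they converge in $\Gamma$ and the partition is constant. The limit of the sequence captures the limit tuple.

For (ii), let $\mu\mapsto(q_i(\mu))_i$ parametrize $\Gamma$. If $X\in Z_N(\Gamma)$, then $q_i(\mu)=\sum_{j\in J_i}\alpha_jx_j$ for some $\mu$, some partition, and convex coefficients $\alpha_j$ on each part. Choose $j_i\in J_i$ with $\alpha_{j_i}>0$. Solving for the $x_{j_i}$ expresses $X$ as a smooth function of $\mu$ and of the pairs $(\alpha_j,x_j)$ with $j\notin\{j_1,\ldots,j_r\}$. These are $m+(N-r)(d+1)<Nd$ parameters, and there are finitely many choices for the $J_i$ and $j_i$.
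\end{proof}

The idea is now to flatten a generic point set. Seen from the original set, similar copies of $P$ become needles parallel to the direction of flattening, and these form a family of small dimension.

Suppose that $N<t(r,d)-d=r(d+1)-2d$, and let
$$\Gamma_0=\{(a+\langle u,p_i\rangle e_1)_{i=1}^r\mid a,u\in\R^d\}.$$
By Lemma~\ref{lem:count}(ii) with $m=2d$, we can choose $X\notin Z_N(\Gamma_0)$. Let $T_\varepsilon=\diag(\varepsilon,1,\ldots,1)$. We claim that $T_\varepsilon X\notin Z_N(\Sim(P))$ for all small $\varepsilon>0$.

If not, there are $\varepsilon_n\to0$ such that $X$ captures $(a_n+B_np_i)_i$, where $B_n=\lambda_nT_{\varepsilon_n}^{-1}A_n$ with $\lambda_n\geq0$ and $A_n\in O(d)$. The captured points lie in $\Conv(X)$, so $(a_n,B_n)$ is bounded by the injectivity of~\eqref{eqn:inj}. Pass to a subsequence along which the partition is constant and $(a_n,B_n)\to(a,B)$. The first row of $B_n$ has length $\lambda_n/\varepsilon_n$, so $\lambda_n\to0$. All other rows have length $\lambda_n$. Hence $B=e_1u^T$ for some $u$, and $X$ captures $(a+Bp_i)_i\in\Gamma_0$, a contradiction.

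The complement of $Z_N(\Sim(P))$ is therefore non-empty, and it is open by Lemma~\ref{lem:count}(i). This is the second assertion of Theorem~\ref{thm:config}.

\section{Colorful Simplices and Rotations}
\label{sec:3}

We prove Theorem~\ref{thm:colorful} by contradiction. Regard the $F_j$ as disjoint discrete sets, let $K=F_1\ast\cdots\ast F_N$ be their join, and let $f\colon K\rightarrow E$ be the map that is affine on faces and sends each vertex to the corresponding vector. The faces of $K$ are the \textit{colorful} sets, those with at most one element from each $F_j$.

Suppose that the compact set $f(K)$ misses the closed cone $C=\{\lambda A\mid\lambda\geq0,\ A\in SO(d)\}$. The two are then at positive distance. Replace each $w\in F_j$ by the vertices of a small $D$-simplex centered at $w$, and then move all of the new points slightly into general position. The new $f(K)$ lies in a small neighborhood of the old one. Since $N\leq D$, we may thus assume:
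\begin{enumerate}
\item[(H1)] $0$ lies in the interior of $\Conv(F_j)$ for each $j$;
\item[(H2)] every colorful set is linearly independent;
\item[(H3)] $f(K)\cap C=\emptyset$.
\end{enumerate}
Let $Y=\R_{\geq0}\cdot f(K)$ be the union of the convex cones generated by colorful sets. It is closed, and $Y\cap SO(d)=\emptyset$ by (H3).

\subsection{Dimensions other than three and five}

The next lemma is a form of the known case of pairs in the Manickam--Mikl\'os--Singhi problem~\cite{MM88,MS88}. We include a proof because the exact range of $d$ matters.

\begin{lemma}
\label{lem:pairs}
Let $d\geq2$ and $d\neq3,5$. If $s_1+\cdots+s_d>0$, then $s_i+s_j>0$ for at least $d-1$ pairs $i<j$.
\end{lemma}

\begin{proof}
Let $m(d)$ be the least possible number of positive pairs among $d$ numbers with positive sum. Clearly $m(2),m(3)\geq1$. Let $d\geq4$ and $s_1\geq\cdots\geq s_d$. If $s_1+s_d>0$, then all $d-1$ pairs containing the index $1$ are positive. Otherwise $s_2+\cdots+s_{d-1}>0$, so there are at least $m(d-2)$ positive pairs within $\{2,\ldots,d-1\}$. Every index occurring in one of them also forms a positive pair with $1$. There are at least two such indices, and at least three if $m(d-2)\geq2$. Hence
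$$m(d)\geq\min\{d-1,\ m(d-2)+2\},$$
and $+2$ may be replaced by $+3$ when $m(d-2)\geq2$. The first bound settles all even $d$ and gives $m(5)\geq3$. The second gives $m(7)\geq6$, after which the first settles all larger odd $d$.
\end{proof}

We combine B\'ar\'any's nearest point argument~\cite{B82} with a second variation argument in the spirit of Frankel~\cite{F61}.

\begin{proof}[Proof of Theorem~\ref{thm:colorful} for $d\neq3,5$]
Extend the inner product $\langle B,B'\rangle=\tr(B^TB')$ from $M_d$ to $E$. Choose $A\in SO(d)$ and $z\in Y$ minimizing $|A-z|$, and put $y=A-z\neq0$. Write $z=\sum_{j\in I}t_jw_j$ with $w_j\in F_j$ and all $t_j>0$. Varying $t_j$ shows that $\langle y,w_j\rangle=0$ for $j\in I$.

If some color $j$ were missing from $I$, then (H1) would give $w\in F_j$ with $\langle y,w\rangle>0$, and $z+\tau w\in Y$ would be closer to $A$ for small $\tau>0$. So all $N$ colors occur. By (H2), $U=\Span(w_1,\ldots,w_N)$ has dimension $N$, and $Y$ contains a neighborhood of $z$ in $U$. Moreover, $U$ lies in $y^\perp$, where it has codimension $D-1-N=d-2$.

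Write the orthogonal projection of $y$ to $M_d$ as $AS$. For skew-symmetric $\Omega$, differentiating $|Ae^{\tau\Omega}-z|^2$ at $\tau=0$ gives
$$0=\langle y,A\Omega\rangle=\tr(S^T\Omega).$$
Thus $S$ is symmetric. Since $\langle y,z\rangle=0$, we also have
$$\tr S=\langle y,A\rangle=|y|^2>0.$$
Let $s_1,\ldots,s_d$ be the eigenvalues of $S$. If a skew-symmetric $\Omega$ has entries $\omega_{ij}$ in a corresponding orthonormal eigenbasis, then
$$\tr(S\Omega^2)=-\sum_{i<j}(s_i+s_j)\,\omega_{ij}^2.$$
By Lemma~\ref{lem:pairs}, this quadratic form is negative definite on a space $\Lambda$ of skew-symmetric matrices of dimension $d-1$. The space $A\Lambda$ lies in $y^\perp$, so it meets $U$ non-trivially. Choose $\Omega\in\Lambda\setminus\{0\}$ with $A\Omega\in U$. For small $\tau\neq0$ we have $z+\tau A\Omega\in Y$, while
$$\big|Ae^{\tau\Omega}-(z+\tau A\Omega)\big|^2=\Big|y+\frac{\tau^2}{2}A\Omega^2+O(\tau^3)\Big|^2=|y|^2+\tau^2\tr(S\Omega^2)+O(\tau^3)<|y|^2.$$
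This contradicts minimality.
\end{proof}

\subsection{Dimensions three and five}

The tuples $(2,2,-3)$ and $(3,3,3,-4,-4)$ show that Lemma~\ref{lem:pairs} is false for $d=3,5$. In these dimensions $\R^{d-1}$ can be identified with $\mathbb{C}$ or $\mathbb{H}$, so $SO(d)$ contains round $(d-2)$-spheres. We will find such a sphere that has odd linking number with a cycle of $K$, and then show that the cohomology of $SO(d)$ forbids this. All chains and cohomology groups have coefficients in $\Z_2$.

The first lemma supplies the cycle. It is a variant of the homological computations behind the topological proofs of the colorful Carath\'eodory theorem~\cite{KM05,H16}; compare in particular the vector-avoiding complexes of Blagojevi\'c, Karasev, and Zsigri~\cite{BKZ26}. We use the Vietoris--Begle theorem~\cite[Theorem 6.9.15]{Sp66} in the following form: if every fiber of a continuous surjection of compact Hausdorff spaces has vanishing reduced \v{C}ech cohomology in degrees at most $n$, then the map induces isomorphisms on \v{C}ech cohomology in those degrees.

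\begin{lemma}
\label{lem:ray}
Let $g$ be a map from $K$ to a Euclidean space that is affine on faces, and suppose that $0$ is interior to $\Conv(g(F_j))$ for each $j$. Let $c$ be a non-zero vector, and let $K'$ be the subcomplex of faces $\tau$ with $g(\tau)\cap\R_{\geq0}c=\emptyset$. Then $\widetilde H_{N-2}(K')=0$.
\end{lemma}

\begin{proof}
Let $H$ be the closed hemisphere of unit vectors $v$ with $\langle v,c\rangle\leq0$. By separation, a non-empty face $\tau$ lies in $K'$ exactly when some $v\in H$ has $\langle v,g(w)\rangle>0$ for all vertices $w$ of $\tau$. For $\varepsilon>0$ put
$$H_\tau=\{v\in H\mid\langle v,g(w)\rangle\geq\varepsilon\text{ for all vertices }w\text{ of }\tau\}.$$
Fix $\varepsilon$ so small that $H_\tau\neq\emptyset$ for every non-empty face $\tau$ of $K'$, and that for every unit vector $v$ and every $j$ the set $F_j(v)=\{w\in F_j\mid\langle v,g(w)\rangle\geq\varepsilon\}$ is non-empty. The latter is possible by compactness and the hypothesis on $g$.

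Consider the compact space $W=\bigcup_\tau H_\tau\times\tau\subset H\times K'$. The fiber of $W\rightarrow K'$ over a relative interior point of $\tau$ is $H_\tau$. This is a non-empty, geodesically convex subset of an open hemisphere, and so is contractible. The fiber of $W\rightarrow H$ over $v$ is $F_1(v)\ast\cdots\ast F_N(v)$, which is $(N-2)$-connected. Two applications of the Vietoris--Begle theorem give $\widetilde H^{N-2}(K')\cong\widetilde H^{N-2}(H)=0$. As the coefficients form a field, the homology vanishes as well.
\end{proof}

\begin{lemma}
\label{lem:steenrod}
Let $d\in\{3,5\}$ and $\alpha\in H^{d-2}(SO(d))$. If $\Sq^i\alpha=0$ for all $i>0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
We have $\alpha^2=\Sq^{d-2}\alpha=0$. This settles $d=3$, since $SO(3)\cong\R P^3$. For $d=5$,
$$H^*(SO(5))=\Z_2[\beta_1,\beta_3]/(\beta_1^8,\beta_3^2),$$
where $\beta_i$ has degree $i$ and restricts to the non-zero class $x^i$ on the standard subcomplex $\R P^4\subset SO(5)$~\cite[Theorem 3D.2]{Ha02}. Write $\alpha=c_1\beta_1^3+c_3\beta_3$. Then $0=\alpha^2=c_1\beta_1^6$, so $c_1=0$. Now $\Sq^1\alpha$ restricts to $c_3\Sq^1x^3=c_3x^4$ on $\R P^4$, so $c_3=0$.
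\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colorful} for $d=3,5$]
Let $\mathbb{F}=\mathbb{C}$ if $d=3$ and $\mathbb{F}=\mathbb{H}$ if $d=5$. Let $\mathbb{B}$ and $\mathbb{S}$ be the unit ball and unit sphere of $\mathbb{F}\cong\R^{d-1}$. Denote by $\ell_q$ the matrix of left multiplication by $q\in\mathbb{F}$, so that $\ell_q\in SO(d-1)$ for $q\in\mathbb{S}$.

Any map $\gamma\colon Q\rightarrow E\setminus Y$ from a compact space gives a map on the join,
\begin{equation}
\label{eqn:phi}
\Phi_\gamma\colon K\ast Q\rightarrow E\setminus\{0\},\qquad(1-t)x\oplus tq\mapsto(1-t)f(x)-t\gamma(q).
\end{equation}
This is non-zero for $t=0$ by (H3), and for $t>0$ because $\gamma(q)\notin Y$. A homotopy of $\gamma$ within $E\setminus Y$ induces a homotopy of $\Phi_\gamma$.

\smallskip
\textit{Step 1: A sphere of rotations centered at a point of $Y$.} Let $L=\{e_1u^T\mid u\in\R^d\}\subset M_d$. Since $\dim E/L=N-1$, B\'ar\'any's theorem gives a facet $\sigma=\{w_1,\ldots,w_N\}$ of $K$ for which $f(\sigma)$ meets $L$. By (H3), $0\notin f(\sigma)$. Hence the cone generated by $\sigma$ contains a matrix $b_0=e_1u^T$ with $|u|=1$. Choose $V\in SO(d)$ with first row $u^T$, and define a linear map $h_0\colon\mathbb{F}\rightarrow M_d$ by $h_0(q)=\diag(0,\ell_q)V$. Then
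$$\gamma_0(q)=b_0+h_0(q)=\diag(1,\ell_q)V$$
maps $\mathbb{S}$ into $SO(d)\subset E\setminus Y$.

By (H2), $\Span(\sigma)$ has codimension $d-1$ in $E$. We can therefore choose $b$ near $b_0$ and a linear map $h\colon\mathbb{F}\rightarrow E$ near $h_0$ such that
$$b=\sum_jb_jw_j\ \text{ with all }b_j>0,\qquad E=\Span(\sigma)\oplus h(\mathbb{F}).$$
Put $\gamma(q)=b+h(q)$. As $Y$ is closed, we may make these choices so that $\gamma|_{\mathbb{S}}$ is homotopic to $\gamma_0$ within $E\setminus Y$.

\smallskip
\textit{Step 2: A cycle linking the sphere.} Let $\pi\colon E\rightarrow E/h(\mathbb{F})$ be the quotient map. By (H1), Lemma~\ref{lem:ray} applies to $g=\pi\circ f$ and $c=\pi(b)$; let $K'$ be the resulting subcomplex. The $\pi(w_j)$ form a basis in which all coordinates of $\pi(b)$ are positive, so every proper face of $\sigma$ lies in $K'$. Hence $\partial\sigma=\partial\eta$ for an $(N-1)$-chain $\eta$ of $K'$, and $\zeta=\sigma+\eta$ is a cycle of $K$.

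The formula~\eqref{eqn:phi} extends $\Phi_{\gamma|_{\mathbb{S}}}$ to a map $\Phi\colon K\ast\mathbb{B}\rightarrow E$. This extension has no zero on $K'\ast\mathbb{B}$. Indeed, a zero would satisfy $(1-t)\pi(f(x))=t\pi(b)$, which forces $t<1$ and $\pi(f(x))\in\R_{\geq0}\pi(b)$.

Next, $w_1,\ldots,w_N,-b$ are the vertices of an $N$-simplex in $\Span(\sigma)$ with $0$ in its relative interior, and $-\gamma(\mathbb{B})$ is a $(d-1)$-dimensional ellipsoid centered at $-b$ in a complementary direction. So $\Phi$ maps $\sigma\ast\mathbb{B}$ homeomorphically onto a $D$-dimensional convex body with $0$ in its interior. Thus $\Phi$ carries $\partial(\sigma\ast\mathbb{B})$ to the generator of $H_{D-1}(E\setminus\{0\})$. Since
$$\zeta\ast\mathbb{S}=\partial(\sigma\ast\mathbb{B})+\partial(\eta\ast\mathbb{B})$$
and $\Phi$ has no zero on $\eta\ast\mathbb{B}$, it also carries $\zeta\ast\mathbb{S}$ to the generator. By homotopy invariance, so does $\Phi_{\gamma_0}$.

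\smallskip
\textit{Step 3: The contradiction.} The complex $K$ has the homotopy type of a wedge of $(N-1)$-spheres, so some map $s\colon S^{N-1}\rightarrow K$ sends the fundamental class to $[\zeta]$. Let $\iota\colon SO(d)\rightarrow E\setminus Y$ be the inclusion, and consider
$$\Psi=\Phi_\iota\circ(s\ast\mathrm{id})\colon S^{N-1}\ast SO(d)\rightarrow E\setminus\{0\}\simeq S^{D-1}.$$
The domain is the $N$-fold suspension of $SO(d)$. The pullback under $\Psi$ of the generator of $H^{D-1}(S^{D-1})$ is therefore the suspension of a class $\alpha\in H^*(SO(d))$ of degree $D-1-N=d-2$. By Step 2, the map $\Psi\circ(\mathrm{id}\ast\gamma_0)=\Phi_{\gamma_0}\circ(s\ast\mathrm{id})$ has odd degree, so $\alpha\neq0$. But the squares $\Sq^i$ with $i>0$ vanish on the cohomology of a sphere, are natural, and commute with suspension. They therefore annihilate $\alpha$, contradicting Lemma~\ref{lem:steenrod}.
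\end{proof}

\section{Genericity Conditions}
\label{sec:4}

It remains to see that the copy of $P$ given by Theorem~\ref{thm:config} is generically non-degenerate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:config} to the vertices of $P$. Its second assertion is (b), and shows that $N_P\geq t(r,d)-d$. In its first assertion, $\lambda=0$ would give a Tverberg $r$-partition, so (a) follows. Finally, the tuples with a Tverberg $r$-partition form the set $Z_N(\Gamma)$ for the $d$-dimensional diagonal $\Gamma\subset(\R^d)^r$. By Lemma~\ref{lem:count}, this set is closed and of measure zero when $N<r(d+1)-d=t(r,d)$. Hence $N_P\leq t(r,d)-d$.
\end{proof}

The similarity group of $\R^d$ has dimension $m=d+1+\binom d2$, so a count of parameters suggests the value
$$N_0=r(d+1)-m=t(r,d)-d-\binom{d-1}{2}.$$
This number is also a threshold, but for a weaker property.

\begin{proposition}
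\label{prop:window}
Let $P$ be a $d$-polytope with $r$ vertices. The set of $N$-tuples with a $P$-partition has measure zero if $N<N_0$, and has non-empty interior if $N\geq N_0$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:count}(ii). For the second it suffices to take $N=N_0$. By~\eqref{eqn:inj}, the map $\phi\mapsto(\phi(p_i))_i$ is an immersion of the similarity group into $(\R^d)^r$. So there are sets $I_i\subset\{1,\ldots,d\}$ with $\sum_i|I_i|=m$ such that the coordinates $\phi(p_i)_k$, $k\in I_i$, form a chart on the group near the identity. Let $\Delta_i$ be a simplex of dimension $d-|I_i|$ in the flat $p_i+\Span\{e_k\mid k\notin I_i\}$, with $p_i$ in its relative interior. These simplices have $r(d+1)-m=N_0$ vertices in all. The immersion meets $\Delta_1\times\cdots\times\Delta_r$ transversally at the relative interior point $(p_1,\ldots,p_r)$. By the implicit function theorem, the intersection persists under all small motions of the vertices.
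\end{proof}

For each of the $\binom{d-1}{2}$ values of $N$ with $N_0\leq N<N_P$, the existence and the non-existence of a $P$-partition thus both occur on non-empty open sets.

\section{Examples}
\label{sec:5}

\subsection{Regular and Uniform Polytopes}

Corollary~\ref{cor:regular} follows by substituting the numbers of vertices into Theorem~\ref{thm:main}. In general dimension, $N_P=2d^2$ for the cross-polytope and $N_P=(2^d-2)(d+1)+2$ for the cube.

In dimension three, $N_P=8n-6$ for the uniform prism and antiprism over an $n$-gon, rather than the value $8n-7$ conjectured in~\cite[Section 4.3]{ST21}. The Archimedean truncated octahedron, truncated cuboctahedron, truncated icosidodecahedron, snub cube, and snub dodecahedron have $N_P=90$, $186$, $474$, $90$, and $234$. The same numbers appear in~\cite[Theorem 1.5]{ST21} as upper bounds for versions of these solids whose edge lengths cannot be chosen.

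For all of these uniform solids, and for the three regular $4$-polytopes treated there, the value predicted in~\cite{ST21} is $N_0$. By Proposition~\ref{prop:window}, those predictions correctly identify the point at which partitions begin to occur with positive probability.

\subsection{Multiplicities}

Since Theorem~\ref{thm:config} allows repeated points, it also extends the existence statement of~\cite[Theorem 4.3]{ST21} from regular polygons with equal multiplicities to the general case.

\begin{corollary}
Let $d\geq2$, let $P$ be a $d$-polytope with vertices $v_1,\ldots,v_n$, and let $r=r_1+\cdots+r_n$ with all $r_i\geq1$. Then generic sets of $t(r,d)-d$ points in $\R^d$ have a partition into sets $X_{i,k}$, $1\leq i\leq n$, $1\leq k\leq r_i$, such that for some similarity $\phi$ one has $\phi(v_i)\in\bigcap_k\Conv(X_{i,k})$ for all $i$. No smaller number of points has this property.
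\end{corollary}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} for the tuple in which $v_i$ occurs $r_i$ times.
\end{proof}

\subsection{Rotations in Linear Subspaces}

We close with a consequence of Theorem~\ref{thm:colorful} that does not involve partitions.

\begin{corollary}
\label{cor:linear}
For $d\geq2$, every linear subspace of $M_d$ of codimension at most $d-1$ contains an element of $SO(d)$.
\end{corollary}

\begin{proof}
Choose linearly independent matrices $B_1,\ldots,B_N$ in the subspace, where $N=d^2-d+1$, and apply Theorem~\ref{thm:colorful} with $E=M_d$ and $F_j=\{\pm B_j\}$. By independence, the resulting matrix $\lambda A$ is non-zero.
\end{proof}

The matrices with vanishing first row show that codimension $d$ is too large, so the number of colors in Theorem~\ref{thm:colorful} cannot be lowered either. Equivalently, every linear map $M_d\rightarrow\R^\ell$ has a zero on $SO(d)$ if and only if $d\geq\ell+1$. For $\ell=2$, $d\geq3$ and for $\ell\geq3$, $d\geq2^{\ell-1}$, the existence of a zero follows from work of Lau, Ng, and Tsing~\cite{LNT16}, who also make use of round spheres in $SO(d)$. In those ranges they prove the stronger statement that the image of $SO(d)$ is star-shaped about the origin, which we do not address here.

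\end{document}
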